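# DISTANCE OF THE SOLUTION OF THE KAC EQUATION FROM THE NEAREST MAXWELLIAN

Claude

*Autonomous unpublished manuscript*

We determine how far the solution of the Kac equation is from the family of all Maxwellians, with no assumption on the moments or the regularity of the initial distribution. Up to absolute constants and an additive term $e^{-t/4}$, both the Kolmogorov and the total variation distance equal $\min\{1,b'(t)/b(t)\}$, where $b(t)^2$ is an effective temperature defined through a linear equation. Under the sole hypothesis of finite energy the distance is $o(t^{-1/2})$, and this is optimal, although convergence to the final equilibrium can be arbitrarily slow. The distance tends to zero if and only if all moments of order less than two are finite. It is integrable in time if and only if the energy is finite. When its decay is slower than exponential, we obtain the exact constant and the shape of the error, and neither depends on the initial distribution.

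*AMS subject classifications.* 60F05, 82C40.

*Key words and phrases.* Berry–Esseen inequality, central limit theorem, infinite energy, Kac's equation, total variation distance.

## 1. Introduction and presentation of new results.

### 1.1. *Introduction.*

Let $\theta$ be uniformly distributed on $[0,2\pi)$. Given probability measures $\mu,\mu'$ on $\mathbb R$, let $Q(\mu,\mu')$ be the law of $X\cos\theta+X'\sin\theta$, where $X\sim\mu$, $X'\sim\mu'$ and $\theta$ are independent. The Kac equation is
$$\partial_t\mu_t=Q(\mu_t,\mu_t)-\mu_t\qquad(t>0).\tag{1}$$
It has a unique solution for every initial probability measure $\mu_0$. We always exclude the stationary case $\mu_0=\delta_0$, and set
$$m_p:=\int|x|^p\mu_0(dx),\qquad \sigma^2:=m_2\in(0,+\infty].$$
We write $\gamma_s$ for the Maxwellian with mean zero and variance $s^2$. The density and the distribution function of $\gamma:=\gamma_1$ are $g$ and $G$. The total variation norm is $\|\cdot\|$, and integrable functions are identified with signed measures.

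Developing an idea of McKean (1966), Gabetta and Regazzini (2008) represented $\mu_t$ as the law of a randomly weighted sum. They deduced that $\mu_t$ converges weakly if and only if $\sigma<+\infty$, the limit being $\gamma_\sigma$. They also bounded the Kolmogorov distance from $\gamma_\sigma$ in terms of the fifth root of a tail of the initial energy, and exponentially when some $m_{2+\delta}$ is finite.

Dolera, Gabetta and Regazzini (2009) proved $\|\mu_t-\gamma_\sigma\|=O(e^{-t/4})$ for initial densities with finite fourth moment and polynomially decaying Fourier transform. Dolera and Regazzini (2010) proved a matching lower bound when the symmetrized datum has nonzero fourth cumulant, and faster rates when cumulants vanish. For Maxwellian molecules, Carlen and Lu (2003) related the rate to the tail of the energy and showed that it can be slower than exponential.

When the energy is infinite, the mass escapes to infinity; see Carlen, Gabetta and Regazzini (2008). For data in the normal domain of attraction of a stable law of index less than two, exponential rescaling produces non-Gaussian limits; see Bobylev, Cercignani and Gamba (2009) and Bassetti and Ladelli (2012).

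The above rates of Gaussian approximation all compare $\mu_t$ with the fixed law $\gamma_\sigma$. They therefore require finite energy, and they measure together the approach to a Gaussian shape and the approach to the final temperature. Here we separate the two by studying
$$\Delta(t):=\inf_{a\in\mathbb R,\ s>0}\ \sup_{x\in\mathbb R}\Big|\mu_t((-\infty,x])-G\Big(\frac{x-a}{s}\Big)\Big|.$$
For ordinary sums of independent random variables, this point of view and the associated two-sided bounds are developed in Rozovskii (1978) and Hall (1982).

### 1.2. *Presentation of new results.*

Start with one weight equal to $1$. Each weight $w$, independently of the others, lives for an exponential time of mean one and is then replaced by $w|\cos\theta|$ and $w|\sin\theta|$, with a fresh angle $\theta$. Let $\pi_j=\pi_j(t)$, $1\le j\le\nu_t$, be the weights present at time $t$. Let $X_1,X_2,\dots$ be independent with law $\mu_0$, and independent of the weights. Put
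$$k(x):=\frac{x^2}{1+x^2},\qquad t_0:=-\log\mu_0(\mathbb R\setminus\{0\}).$$
For $t>t_0$ define $b(t)>0$ and $L(t)\in(0,1)$ by
$$E\sum_j k\Big(\frac{\pi_jX_j}{b(t)}\Big)=1,\qquad L(t):=E\sum_j k\Big(\frac{\pi_jX_j}{b(t)}\Big)^2.\tag{2}$$
As a function of $b$, the first expectation decreases strictly and continuously from $e^{t-t_0}$ to $0$, so $b(t)$ is well defined. For fixed $b$, both expectations are linear in $\mu_0$ and are given explicitly by (8) below.

Throughout, $c$ and $C$ denote positive *absolute* constants, which may change from line to line.

**THEOREM 1.** *For every $\mu_0$ and every $t>t_0$,*
$$cL(t)\le\Delta(t)+e^{-t/4}\le\|\mu_t-\gamma_{b(t)}\|+e^{-t/4}\le CL(t).\tag{3}$$
*If $m_4=+\infty$, then $\Delta(t)\ge cL(t)$ for all sufficiently large $t$. Moreover, for every $\mu_0$, the function $b$ is continuously differentiable, increases to $\sigma$, and satisfies*
$$\tfrac18L(t)\le\min\{1,b'(t)/b(t)\}\le2L(t).\tag{4}$$

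Thus the distance from the Maxwellians has the order of the relative heating rate. In general the term $e^{-t/4}$ cannot be dropped from the lower bound, since $\Delta\equiv0$ when $\mu_0=\gamma$.

The next theorem shows that finite energy alone yields a definite rate.

**THEOREM 2.** *For every $p\in(0,2]$ and $t>t_0$,*
$$\|\mu_t-\gamma_{b(t)}\|\le C\Big\{2-p+\frac1t\log^+\frac{m_p}{b(t)^p}\Big\}^{1/2}.\tag{5}$$
*If $x_0>0$ and $\mu_0\{|x|\ge x_0\}\ge1/2$, then $b(t)\ge x_0/3$ for $t\ge9$.*

*For every $\mu_0$ with finite energy,*
$$\|\mu_t-\gamma_{b(t)}\|=o(t^{-1/2})\qquad(t\to+\infty).$$
*This is optimal: for every positive function $\varepsilon(t)\to0$ there is a $\mu_0$ with $\sigma=1$ and $\limsup_{t\to\infty}t^{1/2}\Delta(t)/\varepsilon(t)=+\infty$.*

No such rate holds for $\|\mu_t-\gamma_\sigma\|$, because $\sigma-b(t)$ can tend to zero arbitrarily slowly; see (24).

We now give the counterparts of the Gabetta–Regazzini criterion. Set $p_0:=\sup\{p\in[0,2]:m_p<+\infty\}$.

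**THEOREM 3.** (i) *For every $\mu_0$,*
$$c(2-p_0)\le\limsup_{t\to\infty}\Delta(t)\le\limsup_{t\to\infty}\|\mu_t-\gamma_{b(t)}\|\le C\sqrt{2-p_0}.$$
*In particular, $\mu_t$ can be centered and rescaled so as to converge weakly to $\gamma$ if and only if $m_p<+\infty$ for every $p<2$. In that case $\|\mu_t-\gamma_{b(t)}\|\to0$.*

(ii) *The integral $\int_0^\infty\Delta(t)\,dt$ is finite if and only if $\sigma<+\infty$.*

Since $b(t)\uparrow\sigma$, part (i) contains the fact that $\mu_t$ itself converges to a Maxwellian exactly when the energy is finite. Part (ii) parallels a theorem of Egorov (1973) for ordinary sums.

The condition in (i) is strictly weaker than the classical one for attraction to the normal law, which is slow variation of $r\mapsto\int_{|x|\le r}x^2\mu_0(dx)$. For instance, masses proportional to $n!\,4^{-n^2}$ at the points $\pm2^{n^2}$ give $p_0=2$, while the truncated second moment jumps by unbounded factors. A similar insensitivity to the fine structure of the initial tail was found by Bramson (1983) for the Kolmogorov–Petrovskii–Piskunov equation.

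The last theorem gives exact asymptotics. Let $\bar\mu_t$ be the image of $\mu_t$ under $v\mapsto v/b(t)$, and put
$$R_xf(v):=\tfrac12\{f(v+x)+f(v-x)\}-f(v)-\tfrac12k(x)f''(v),$$
$$\Lambda_t:=E\sum_jR_{\pi_jX_j/b(t)}\,g,\qquad h:=\int_0^\infty 2x^{-3}R_xg\,dx.$$
The Fourier transform of $h$ is $\xi^2(\log|\xi|+\gamma_E-3/2)e^{-\xi^2/2}$, where $\gamma_E$ is Euler's constant. Hence $h$ is not a multiple of $g''$, and the absolute constant
$$\kappa:=\min_{z\in\mathbb R}\ \sup_{x\in\mathbb R}\Big|\int_{-\infty}^xh(v)\,dv+zxg(x)\Big|$$
is strictly positive.

**THEOREM 4.** *Assume $p_0=2$ and $m_4=+\infty$.*

(i) *As $t\to+\infty$, $\|\bar\mu_t-\gamma-\Lambda_t\|=o(L(t))$.*

(ii) *Along any sequence of times $t\to+\infty$ for which $t^{-1}\log L(t)\to0$,*
$$\Big\|\frac{\bar\mu_t-\gamma}{L(t)}-h\Big\|\to0,\qquad\frac{\Delta(t)}{L(t)}\to\kappa,\qquad\frac{b'(t)}{b(t)L(t)}\to\log2-\frac12.\tag{6}$$
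*If $\mu_0\{|x|>r\}=r^{-2+o(1)}$ as $r\to+\infty$, then (6) holds along every sequence $t\to+\infty$.*

(iii) *If $\sigma=+\infty$, then*
$$\int_0^t\Delta(r)\,dr\sim\frac{\kappa}{\log2-1/2}\,\log b(t).$$

As an example, let $\mu_0$ have density $|x|^{-3}$ on $\{|x|\ge1\}$. Then $\int k(\xi x)^2\mu_0(dx)=k(\xi)$, so that $L(t)\sim b(t)^{-2}$. Now (6) gives $b(t)^2\sim(2\log2-1)t$ and $\Delta(t)\sim\kappa/\{(2\log2-1)t\}$.

Two estimates drive the proofs. Given the weights, the weighted sum is close to a Gaussian variable with a random variance. Lemma 2 shows that the fluctuations of this variance contribute only $O(L(t)^{9/8})$, uniformly in $\mu_0$. Lemma 4 shows that averaging over the weights smooths out irregularities of the initial tail. It is the source of the rate $t^{-1/2}$ and of the profile $h$. No attempt is made to evaluate the absolute constants.

Section 2 states the preliminary lemmas, Section 3 proves the theorems, and the Appendix proves the lemmas.

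## 2. Preliminaries.

Let $\tilde\mu_t$ be the solution of (1) whose initial datum $\tilde\mu_0$ is the even part of $\mu_0$. Since $Q$ depends only on the even parts of its arguments,
$$\mu_t-\tilde\mu_t=e^{-t}(\mu_0-\tilde\mu_0),\qquad\|\mu_t-\tilde\mu_t\|\le e^{-t}.\tag{7}$$
The quantities $b$, $L$ and $\Lambda_t$ are the same for $\mu_0$ and $\tilde\mu_0$.

For symmetric $\mu_0$, the sum $V_t:=\sum_j\pi_j(t)X_j$ has law $\mu_t$. This is Theorem 3 of Gabetta and Regazzini (2008), in the continuous-time form used by Bogus, Buraczewski and Marynych (2020). It follows by conditioning on the first splitting.

For symmetric $\mu_0$ one may also take $a=0$ in the definition of $\Delta$. Indeed, a symmetric law whose distribution function is uniformly within $\delta$ of $G((x-a)/s)$ is also within $\delta$ of $G((x+a)/s)$, and $G(x/s)$ lies between these two functions.

For bounded even $u$ set $T_tu(\xi):=E\sum_ju(\pi_j(t)\xi)$ and
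$$Ku(\xi):=E[u(\xi\cos\theta)+u(\xi\sin\theta)]=\int_0^1u(w\xi)\,\Pi(dw),\qquad\Pi(dw):=\frac{4\,dw}{\pi\sqrt{1-w^2}}.$$
The measure $\Pi$ has mass $2$. Conditioning on the first splitting gives $T_t=e^{t(K-I)}$. Equivalently,
$$T_tu(\xi)=e^tE\,u\Big(\xi\prod_{w\in\mathcal P_t}w\Big),\tag{8}$$
where $\mathcal P_t$ is a Poisson process on $(0,1)$ with intensity $t\Pi$. With $\alpha_p:=E|\cos\theta|^p$, one has the known identities
$$\sum_j\pi_j^2=1,\qquad E\sum_j\pi_j(t)^p=e^{t(2\alpha_p-1)}\quad(p\ge0).\tag{9}$$
The last expression equals $e^{-t/4}$ for $p=4$ and $e^{-3t/8}$ for $p=6$.

Define
$$\psi(\xi):=\int k(\xi x)\mu_0(dx),\qquad\ell(\xi):=\int k(\xi x)^2\mu_0(dx),\qquad\psi_t:=T_t\psi,\qquad\ell_t:=T_t\ell.$$
Then $\psi^2\le\ell\le\psi$, and (2) reads $\psi_t(1/b(t))=1$, $L(t)=\ell_t(1/b(t))$. The identity
$$k(wx)=\frac{w^2k(x)}{1-(1-w^2)k(x)}\tag{10}$$
gives, for $0<w\le1$,
$$w^2\psi_t(\xi)\le\psi_t(w\xi)\le\psi_t(\xi),\qquad w^4\ell_t(\xi)\le\ell_t(w\xi)\le\ell_t(\xi).\tag{11}$$

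**LEMMA 1.** *The function $b$ is continuously differentiable and increases to $\sigma$. For $t>t_0$, with $y_j:=k(\pi_jX_j/b(t))$,*
$$2(1-L(t))\frac{b'(t)}{b(t)}=K\psi_t\Big(\frac1{b(t)}\Big)-1=E\sum_j\frac{y_j^2}{(1+\sqrt{1-y_j})^2}\in\Big[\frac{L(t)}4,L(t)\Big].\tag{12}$$
*Moreover, $L(t)\ge e^{-t/4}/7$ and, for $0\le r\le t$,*
$$\ell_r(1/b(t))\le e^{(t-r)/4}L(t),\qquad0\le1-\psi_r(1/b(t))\le4e^{(t-r)/4}L(t).\tag{13}$$

Put $Z_t:=\sum_j\psi(\pi_j(t))$ and $Y_t:=\sum_j\ell(\pi_j(t))$. Their expectations are $\psi_t(1)$ and $\ell_t(1)$.

**LEMMA 2.** *If $t\ge0$ and $\psi_t(1)\le1$, then*
$$\psi(w)\le w^2+e^{-t/4}\quad(w>0),\qquad E\sum_j\psi(\pi_j(t))^2\le3e^{-t/4},$$
$$\operatorname{Var}Z_t+\operatorname{Var}Y_t\le C\ell_t(1)^{9/8}.$$

A dilation of $\mu_0$ dilates $\mu_t$ and $b(t)$ by the same factor, and leaves $t_0$, $L$ and $\Delta$ unchanged. So, when $t$ is fixed, we may assume $b(t)=1$. In particular, Lemma 2 yields, for every $\mu_0$ and $t>t_0$,
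$$\psi(w/b(t))\le w^2+e^{-t/4},\qquad S(t):=E\sum_j\psi(\pi_j/b(t))^2\le3e^{-t/4}.\tag{14}$$

For a finite signed measure $\rho$, let $\|\rho\|_{(n)}$ be the supremum of $|\int f\,d\rho|$ over all $f\in C^n(\mathbb R)$ such that $f,f',\dots,f^{(n)}$ are bounded by $1$. These norms decrease with $n$, and $\|\rho\|_{(0)}=\|\rho\|$. Differentiation under the integral sign gives
$$\|\rho*\rho'\|_{(n+n')}\le\|\rho\|_{(n)}\|\rho'\|_{(n')},\qquad\|\rho*\gamma_\eta\|\le C_{n,\eta}\|\rho\|_{(n)}\quad(\eta>0).\tag{15}$$
Extend $Q$ bilinearly to signed measures. It is symmetric, $Q(\gamma,\gamma)=\gamma$, and $\|Q(\rho,\rho')\|\le\|\rho\|\|\rho'\|$.

**LEMMA 3.** *For each $\varepsilon>0$ there is $C_\varepsilon$, depending only on $\varepsilon$, such that for all probability measures $\mu$ and finite signed measures $\rho$,*
$$\|Q(\mu,\mu)-\gamma\|\le\varepsilon+C_\varepsilon\|\mu-\gamma\|_{(4)},\qquad\|Q(\rho,\gamma)\|\le\varepsilon\|\rho\|+C_\varepsilon\|\rho\|_{(4)}.$$
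*Also, $\|Q(\rho,\gamma)-Q(\rho,\gamma)*\gamma_\eta\|\le\omega(\eta)\|\rho\|$, where $\omega$ is a fixed function with $\omega(0+)=0$.*

The last lemma is an analogue, for the semigroup $T_t$, of the gradient estimate of Hamilton (1993) for positive bounded solutions of the heat equation.

**LEMMA 4.** *Let $u_t$ be either $\psi_t$ or $\ell_t$. For $t,\xi>0$ put $q(w):=u_t(w\xi)/u_t(\xi)$. Then, for $0<p\le2$,*
$$\int_0^1\big(\sqrt{q(w)}-w^{p/2}\big)^2\,\Pi(dw)\le\frac1t\log\frac{m_p\xi^p}{u_t(\xi)}+2\alpha_p-1.$$

## 3. Proofs of Theorems 1–4.

### 3.1. *Proof of the upper bound in Theorem 1.*

The assertions about $b$, including (4), follow from Lemma 1. We prove the following stronger form of the upper bound:
$$\|\mu_r-\gamma_{b(t)}\|\le Ca(r),\qquad a(r):=e^{(t-r)/4}L(t)\qquad(0\le r\le t).\tag{16}$$
By Lemma 1, $e^{-r}\le e^{-r/4}\le7a(r)$. Hence (16) implies the last inequality in (3), and by (7) we may assume that $\mu_0$ is symmetric. We also assume $b(t)=1$, and put $d_r:=\mu_r-\gamma$.

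Let $f$ be a test function for $\|\cdot\|_{(4)}$. Taylor's formula for $|x|\le1$, and the trivial bound for $|x|>1$, give $|R_xf|\le Ck(x)^2$. By the heat equation,
$$\frac d{dz}\int f\,d\gamma_{\sqrt z}=\frac12\int f''\,d\gamma_{\sqrt z},\qquad\Big|\frac{d^2}{dz^2}\int f\,d\gamma_{\sqrt z}\Big|\le\frac14\qquad(z\ge0).\tag{17}$$

We use Lindeberg's replacement method. Given the weights at time $r$, let $\rho_j$ be the law of $\pi_jX_j$, and let $\tau_j$ be the centered Gaussian law with variance $\psi(\pi_j)$. By symmetry and (17),
$$\Big|\int f\,d(\rho_j-\tau_j)-\int R_{\pi_jx}f(0)\,\mu_0(dx)\Big|\le\frac18\psi(\pi_j)^2.$$
Since $\psi^2\le\ell$, it follows that
$$\|\rho_j-\tau_j\|_{(4)}\le C\ell(\pi_j).\tag{18}$$
Replace the $\rho_j$ by the $\tau_j$ one at a time and take expectations. This gives $\|\mu_r-E\gamma_{\sqrt{Z_r}}\|_{(4)}\le C\ell_r(1)$. Expanding around $EZ_r=\psi_r(1)$ by means of (17), we also get
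$$\|E\gamma_{\sqrt{Z_r}}-\gamma\|_{(4)}\le\tfrac18\operatorname{Var}Z_r+\tfrac12(1-\psi_r(1)).\tag{19}$$
Lemma 2 applies at time $r$, since $\ell_r(1)\le\psi_r(1)\le1$. Together with (13), it yields
$$\|d_r\|_{(4)}\le Ca(r).\tag{20}$$

To pass to total variation, write (1) as
$$d_r=e^{-r}d_0+\int_0^re^{-(r-s)}\{Q(\mu_s,\mu_s)-\gamma\}\,ds,\tag{21}$$
where $Q(\mu_s,\mu_s)-\gamma=2Q(d_s,\gamma)+Q(d_s,d_s)$. Note that $\int_0^re^{-(r-s)}a(s)\,ds\le\frac43a(r)$.

The first inequality of Lemma 3, with (20) and (21), gives $\|d_r\|\le\varepsilon+C_\varepsilon a(r)$. Since $\|d_r\|\le2$, this implies
$$\|d_r\|^2\le\varepsilon\|d_r\|+2C_\varepsilon a(r).$$
Use this bound for the quadratic term in (21), and the second inequality of Lemma 3 for the linear term. The result is
$$\|d_r\|\le C'_\varepsilon a(r)+3\varepsilon\int_0^re^{-(r-s)}\|d_s\|\,ds.$$
Therefore the finite number $M:=\sup_{r\le t}\|d_r\|/a(r)$ satisfies $M\le C'_\varepsilon+4\varepsilon M$. Taking $\varepsilon=1/8$ proves (16).

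### 3.2. *Proof of the lower bounds in Theorem 1.*

Assume again that $\mu_0$ is symmetric and $b(t)=1$. Let $\phi$ be the characteristic function of $V_t$.

Suppose that $\mu_t$ is within Kolmogorov distance $\delta$ of some $\gamma_s$. Then the law of $2V_t$ is within $\delta$ of $\gamma_{2s}$, and $\mu_t^{*4}$ is within $4\delta$ of $\gamma_{2s}$. Hence these two laws are within $5\Delta(t)$ of each other. The function
$$v\mapsto\int_0^1(1-\xi)\cos(\xi v)\,d\xi=\frac{1-\cos v}{v^2}$$
has an integrable derivative, so integration by parts gives
$$\int_0^1(1-\xi)\{\phi(2\xi)-\phi(\xi)^4\}\,d\xi\le C\Delta(t).\tag{22}$$

Put $u(\xi):=\int(1-\cos\xi x)\mu_0(dx)$ and $U(\xi):=\sum_ju(\pi_j\xi)$. For $0\le\xi\le2$ one has $1-\cos\xi x\le4k(x)$, hence $u(\pi_j\xi)\le4\psi(\pi_j)$. Now $\phi(\xi)=E\prod_j(1-u(\pi_j\xi))$, and $|1-z-e^{-z}|\le z^2/2$ for $z\ge0$. Thus
$$|\phi(\xi)-Ee^{-U(\xi)}|\le8S(t)\qquad(0\le\xi\le2).$$
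Moreover,
$$4U(\xi)-U(2\xi)=2\sum_j\int(1-\cos\xi\pi_jx)^2\mu_0(dx)\ge0.$$
For $0\le\xi\le1$, Jensen's inequality and the bound $U(\xi)\le4Z_t$ now give
$$\begin{aligned}\phi(2\xi)-\phi(\xi)^4&\ge E[e^{-U(2\xi)}-e^{-4U(\xi)}]-40S(t)\\&\ge E[e^{-16Z_t}\{4U(\xi)-U(2\xi)\}]-40S(t).\end{aligned}$$

The integral $\int_0^1(1-\xi)(1-\cos\xi x)^2d\xi$ is continuous and positive for $x\ne0$. It is of order $x^4$ at zero and tends to $3/4$ at infinity. So it is at least $ck(x)^2$, and (22) yields
$$E[Y_te^{-16Z_t}]\le C\{\Delta(t)+S(t)\}.$$
Recall that $EY_t=L(t)$, $EZ_t=1$ and $Y_t\le Z_t$. For $A\ge2$, Lemma 2 gives
$$E[Y_t;Z_t>A]\le E[Z_t;Z_t>A]\le\frac4A\operatorname{Var}Z_t\le\frac CAL(t).$$
Choose an absolute $A$ for which the last term is at most $L(t)/2$. Then $E[Y_te^{-16Z_t}]\ge e^{-16A}L(t)/2$. In view of (7), we have proved for arbitrary $\mu_0$ that
$$L(t)\le C\{\Delta(t)+S(t)+e^{-t}\}.\tag{23}$$
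With (14), this completes the proof of (3).

Now let $m_4=+\infty$, so that $\ell(\xi)/\xi^4\to+\infty$ as $\xi\to0$. For every $r>0$, the Cauchy–Schwarz inequality gives
$$\psi(\xi)\le r^2\xi^2+\big(\ell(\xi)\,\mu_0\{|x|>r\}\big)^{1/2}.$$
Hence $\psi(\xi)^2/\ell(\xi)\to0$ as $\xi\to0$. Given $\varepsilon>0$, there is thus $B=B(\varepsilon,\mu_0)$ with $\psi(\xi)^2\le\varepsilon\ell(\xi)+B\xi^6$ for all $\xi$. By (9),
$$S(t)\le\varepsilon L(t)+Bb(t)^{-6}e^{-3t/8}.$$
Since $b$ increases and $L(t)\ge e^{-t/4}/7$, we get $S(t)+e^{-t}=o(L(t))$. So (23) gives $\Delta(t)\ge cL(t)$ for large $t$. $\square$

### 3.3. *Proof of Theorem 2.*

Apply Lemma 4 with $u_t=\psi_t$ and $\xi=1/b(t)$. By (12), the bound $q\le1$ and the Cauchy–Schwarz inequality,
$$\begin{aligned}\frac{L(t)}4&\le\int q\,d\Pi-1=\int(q(w)-w^p)\,\Pi(dw)+2\alpha_p-1\\&\le2\sqrt2\,\Big\{\frac1t\log\frac{m_p}{b(t)^p}+2\alpha_p-1\Big\}^{1/2}+2\alpha_p-1.\end{aligned}$$
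The function $p\mapsto\alpha_p$ is decreasing and convex, so $0\le2\alpha_p-1\le(2-p)/2$. Thus (5) follows from Theorem 1. For $p=2$ and $\sigma<+\infty$, its right-hand side is $o(t^{-1/2})$, because $b(t)\to\sigma$.

If $\mu_0\{|x|\ge x_0\}\ge1/2$, then (14) gives $1/4\le\psi(1/x_0)\le b(t)^2/x_0^2+e^{-t/4}$. Hence $b(t)\ge x_0/3$ for $t\ge9$.

We turn to optimality. By (9), $N_t:=E\sum_j\pi_j^2\delta_{-\log\pi_j}$ is a probability measure on $[0,+\infty)$ with Laplace transform $z\mapsto e^{t(2\alpha_{2+z}-1)}$. Its mean is $t\int w^2\log(1/w)\,\Pi(dw)\le t/e$, and its variance is $t\int w^2\log^2w\,\Pi(dw)$. By Chebyshev's inequality, half of its mass lies in an interval of length $C\sqrt t$. So for each $t\ge1$ there is $y(t)\ge0$ with
$$N_t([y(t)-1,y(t)])\ge ct^{-1/2}.$$

Choose $t_n\ge n^2$ with $\varepsilon(t_n)\le4^{-n}$, and set $r_n:=e^{y(t_n)}$. Let $\mu_0$ be $\sum_{n\ge1}2^{-n}r_n^{-2}\delta_{r_n}$, with the remaining mass placed at $0$. Then $\sigma=1$, hence $b\le1$. For large $n$,
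$$\begin{aligned}L(t_n)\ge\ell_{t_n}(1)&\ge\frac{2^{-n}}{4r_n^2}\,E\#\{j:1\le\pi_j(t_n)r_n\le e\}\\&\ge\frac{2^{-n}}{4e^2}N_{t_n}([y(t_n)-1,y(t_n)])\ge c\,2^{-n}t_n^{-1/2}.\end{aligned}$$
The term $e^{-t_n/4}$ is negligible in comparison. So (3) gives $t_n^{1/2}\Delta(t_n)/\varepsilon(t_n)\ge c\,2^n$ for large $n$. $\square$

The measure $N_t$ also justifies the remark following Theorem 2. Let $\sigma<+\infty$. Since $x^2-k(x)=x^2k(x)$, $b(t)\le\sigma$ and $N_t([0,t])\ge1/2$,
$$\sigma^2-b(t)^2=E\sum_j\pi_j^2X_j^2\,k\Big(\frac{\pi_jX_j}{b(t)}\Big)\ge\frac14\int_{|x|\ge\sigma e^t}x^2\mu_0(dx).\tag{24}$$

### 3.4. *Proof of Theorem 3.*

The upper bound in (i) is trivial if $p_0=0$. Otherwise, let $t\to+\infty$ and then $p\uparrow p_0$ in (5), recalling that $b$ increases.

For the lower bound, it suffices by (3) to show that $2-p_0\le16\beta$ whenever $\beta>\limsup L(t)$. We may assume $\beta<1/2$. Then (12) gives $\limsup b'/b<\beta$, so $b(t)\le e^{\beta t}$ for large $t$. Taking $w=e^{-t/8}$ in (14),
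$$\mu_0\{|x|\ge e^{(\beta+1/8)t}\}\le2\psi\big(e^{-t/8}/b(t)\big)\le4e^{-t/4}$$
for all large $t$. Hence $p_0\ge2/(1+8\beta)\ge2-16\beta$. The remaining assertions of (i) follow because weak convergence to $\gamma$ is equivalent to uniform convergence of the distribution functions.

If $\sigma<+\infty$, then $b'/b$ is integrable at infinity. So is $\Delta$, by (3) and (4).

Conversely, let $\Delta$ be integrable. Then so is $L$, by (3). By (16), $\Delta(r)\le CL(t)$ for $t_0<r\le t\le r+1$. Therefore $\Delta(r)\le C\int_r^{r+1}L(t)\,dt\to0$, and $L(r)\to0$ by (3). Now (12) gives $b'/b\le L$ for large times, so $\sigma=\lim b(t)$ is finite. $\square$

### 3.5. *Proof of Theorem 4.*

By Theorems 1 and 3, $L(t)\to0$. By Section 3.2, $S(t)+e^{-t}=o(L(t))$. In view of (7), we may assume that $\mu_0$ is symmetric.

*Part* (i). Fix $t$, normalize so that $b(t)=1$, and use the notation of Section 3.1 with $r=t$. Taylor's formula in $L^1$ gives
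$$\|R_xg\|+\|R_xg'\|\le Ck(x)^2.\tag{25}$$
Given the weights, the conditional law of $V_t$ minus $\gamma_{\sqrt{Z_t}}$ equals
$$\sum_j(\rho_j-\tau_j)*\zeta_j,\qquad\zeta_j:=\rho_1*\dots*\rho_{j-1}*\tau_{j+1}*\dots*\tau_{\nu_t}.$$
By (17) and (18), $\|\zeta_j-\gamma\|_{(4)}\le C\{Y_t+|Z_t-1|+\psi(\pi_j)\}$. By (15) and (18), replacing every $\zeta_j$ with $\gamma$ therefore changes the sum, in the norm $\|\cdot\|_{(8)}$, by at most
$$C\Big\{Y_t^2+Y_t|Z_t-1|+\sum_j\psi(\pi_j)^2\Big\}.$$
By Lemma 2, this has expectation at most $C\{L(t)^{9/8}+S(t)\}$.

The density of $(\rho_j-\tau_j)*\gamma$ differs from $\int R_{\pi_jx}g\,\mu_0(dx)$ by $g*\tau_j-g-\frac12\psi(\pi_j)g''$, whose norm is at most $C\psi(\pi_j)^2$. Using also (19), where now $\psi_t(1)=1$, we obtain
$$\|d_t-\Lambda_t\|_{(8)}\le C\{L(t)^{9/8}+S(t)\}.$$

Next consider (21) with $r=t$. By (16), its quadratic part has norm at most $CL(t)^2$, and its linear part is $2Q(\rho,\gamma)$ with $\|\rho\|\le CL(t)$. So Lemma 3 gives
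$$\|d_t-d_t*\gamma_\eta\|\le4e^{-t}+CL(t)^2+C\omega(\eta)L(t).$$
By (25), $\|\Lambda_t'\|\le CL(t)$, whence $\|\Lambda_t-\Lambda_t*\gamma_\eta\|\le C\eta L(t)$. Combine these three estimates with (15), and undo the normalization:
$$\|\bar\mu_t-\gamma-\Lambda_t\|\le C\{\omega(\eta)+\eta\}L(t)+C_\eta\{L(t)^{9/8}+S(t)+e^{-t}\}.$$
Divide by $L(t)$, let $t\to+\infty$, and then let $\eta\downarrow0$.

*Part* (ii). With $y_j$ as in Lemma 1, $\lambda_t:=L(t)^{-1}E\sum_jy_j^2\delta_{y_j}$ is a probability measure on $(0,1)$. By (10),
$$q_t(w):=\frac{\ell_t(w/b(t))}{L(t)}=w^4\int\frac{\lambda_t(dy)}{\{1-(1-w^2)y\}^2}.$$
Along the given sequence, Lemma 4 with $u_t=\ell_t$ yields, for each $p\in(0,2)$,
$$\limsup\int\big(\sqrt{q_t(w)}-w^{p/2}\big)^2\Pi(dw)\le2\alpha_p-1.$$
Letting $p\uparrow2$, we find that $\sqrt{q_t(w)}\to w$ in $L^2(\Pi)$. Thus every weak limit point $\lambda$ of $\lambda_t$ on $[0,1]$ satisfies
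$$\int\frac{\lambda(dy)}{(1-zy)^2}=\frac1{1-z}$$
for almost every $z\in(0,1)$, hence for all such $z$. Comparing power series gives $\int y^n\lambda(dy)=1/(n+1)$ for all $n$. So $\lambda_t$ converges weakly to Lebesgue measure on $[0,1]$.

The last limit in (6) now follows from (12), because $\int_0^1(1+\sqrt{1-y})^{-2}dy=2\log2-1$.

Put $x(y):=\sqrt{y/(1-y)}$. The map $y\mapsto y^{-2}R_{x(y)}g$ is continuous from $(0,1)$ into $L^1$, and it is bounded by (25). Therefore, in $L^1$,
$$\frac{\Lambda_t}{L(t)}=\int y^{-2}R_{x(y)}g\,\lambda_t(dy)\to\int_0^1y^{-2}R_{x(y)}g\,dy=h.$$
With part (i), this proves the first limit in (6).

For the second limit, write $s=1+zL(t)>0$. Uniformly in $x$ and in bounded $z$,
$$\bar\mu_t((-\infty,x])-G(x/s)=L(t)\Big\{\int_{-\infty}^xh(v)\,dv+zxg(x)+o(1)\Big\}.$$
Since $\sup_x|G(x/s)-G(x)|\ge c\min\{1,|s-1|\}$ and $\|\bar\mu_t-\gamma\|\le CL(t)$, only a bounded range of $z$ matters for the infimum defining $\Delta(t)$. Hence $\Delta(t)/L(t)\to\kappa$.

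Suppose that $\mu_0\{|x|>r\}=r^{-2+o(1)}$, and fix $p>2$. There is $B>0$ with
$$\ell(\xi)\ge\tfrac14\mu_0\{|x|\ge1/\xi\}\ge B\xi^p\qquad(0<\xi\le1/b(t_0+1)).$$
So $L(t)\ge Bb(t)^{-p}e^{t(2\alpha_p-1)}$ for $t\ge t_0+1$. Also $\log b(t)=o(t)$, because $b'/b\to0$. Letting $p\downarrow2$ gives $t^{-1}\log L(t)\to0$.

*Part* (iii). On the set $\{t:L(t)\ge t^{-2}\}$, part (ii) gives
$$\Delta(t)\sim\frac{\kappa}{\log2-1/2}\,\frac{b'(t)}{b(t)}\qquad(t\to+\infty).$$
Off this set, both $\Delta$ and $b'/b$ are $O(t^{-2})$. Since $\log b(t)\to+\infty$, integration gives the result. $\square$

## APPENDIX

**PROOF OF LEMMA 1.** One has $xk'(x)=2k(x)(1-k(x))$. Since $E(1+x^2\cos^2\theta)^{-1}=(1+x^2)^{-1/2}$, one also has
$$Kk-k=2-2\sqrt{1-k}-k=\frac{k^2}{(1+\sqrt{1-k})^2}.$$
Hence $\psi_t(\xi)$ is continuously differentiable in $(t,\xi)$ for $\xi>0$, with
$$\xi\,\partial_\xi\psi_t=2(\psi_t-\ell_t)>0,\qquad\tfrac14\ell_t\le\partial_t\psi_t=K\psi_t-\psi_t\le\ell_t.$$
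Implicit differentiation of $\psi_t(1/b(t))=1$ gives (12). In particular, $b$ increases.

The function $H(\xi):=\psi(\xi)/\xi^2$ increases to $\sigma^2$ as $\xi\downarrow0$, and
$$b(t)^2=E\sum_j\pi_j^2H(\pi_j/b(t))\le\sigma^2.$$
The probability measure $E\sum_j\pi_j^2\delta_{\pi_j}$ has second moment $e^{-t/4}$, so it converges to $\delta_0$. As $b$ increases, it follows that $b(t)\to\sigma$.

By (9) and (11), for all $0\le r\le t$,
$$\ell_t=T_{t-r}\ell_r\ge e^{-(t-r)/4}\ell_r.\tag{26}$$
This gives the first bound in (13). The second follows by integrating $0\le\partial_r\psi_r\le\ell_r$.

Finally, put $x:=e^{t/4}L(t)$. From (13) with $r=0$ and from $\psi^2\le\ell$, we get $1\le\sqrt x+4x$. This forces $x\ge1/7$. $\square$

**PROOF OF LEMMA 2.** Let $0\le s\le t$. By (11), $\psi_{t-s}(v)\ge\psi_{t-s}(w)\,v^2/(v^2+w^2)$ for all $v,w>0$. Jensen's inequality for the probability measure $E\sum_j\pi_j(s)^2\delta_{\pi_j(s)}$ gives
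$$1\ge E\sum_j\psi_{t-s}(\pi_j(s))\ge\psi_{t-s}(w)\,E\sum_j\frac{\pi_j(s)^2}{\pi_j(s)^2+w^2}\ge\frac{\psi_{t-s}(w)}{e^{-s/4}+w^2}.\tag{27}$$
For $s=t$ this is the first assertion. Using it twice,
$$E\sum_j\psi(\pi_j)^2\le e^{-t/4}+E\sum_j\pi_j^2\psi(\pi_j)\le3e^{-t/4}.$$

Now let $u$ be $\psi$ or $\ell$. Put $u_r:=T_ru$ and $v_r(\xi):=E\{\sum_ju(\pi_j(r)\xi)\}^2$. Conditioning on the first splitting gives
$$\partial_rv_r(\xi)=(K-I)v_r(\xi)+2E[u_r(\xi\cos\theta)u_r(\xi\sin\theta)].$$
Subtracting $\partial_ru_r^2=2u_r(Ku_r-u_r)$, we get $\partial_r(v_r-u_r^2)=(K-I)(v_r-u_r^2)+D_r$, where
$$D_r(\xi):=E\{u_r(\xi\cos\theta)+u_r(\xi\sin\theta)-u_r(\xi)\}^2.$$
Since $v_0=u^2$, it follows that
$$\operatorname{Var}\sum_ju(\pi_j(t))=\int_0^tT_sD_{t-s}(1)\,ds.$$

By (10), $0\le k(wx)-w^2k(x)=(1-w^2)k(x)k(wx)\le(1-w^2)k(x)^2$ for $|w|\le1$. Hence
$$|k(x\cos\theta)+k(x\sin\theta)-k(x)|\le k(x)^2.$$
By monotonicity, also $|k(x\cos\theta)^2+k(x\sin\theta)^2-k(x)^2|\le k(x)^2$. So $D_r\le\ell_r^2$ for both choices of $u$. It remains to bound $\int_0^tJ(s)\,ds$, where
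$$J(s):=E\sum_jf(\pi_j(s))^2,\qquad f:=\ell_{t-s}.$$

Put $\lambda:=\ell_t(1)=E\sum_jf(\pi_j(s))$. By (26), $f\le e^{s/4}\lambda$ on $[0,1]$, so that $J(s)\le e^{s/4}\lambda^2$. By (27), $f(w)\le w^2+e^{-s/4}$. Hölder's inequality and (9) then give a second bound:
$$\begin{aligned}J(s)&\le\lambda e^{-s/4}+\lambda^{2/3}\Big\{E\sum_j\pi_j(s)^6f(\pi_j(s))\Big\}^{1/3}\\&\le\lambda e^{-s/4}+\lambda^{2/3}\big(e^{-3s/8}e^{s/4}\lambda\big)^{1/3}\le2\lambda e^{-s/24}.\end{aligned}$$
Take the geometric mean of the two bounds, with exponents $1/8$ and $7/8$. This yields $J(s)\le2\lambda^{9/8}e^{-s/192}$, whose integral is at most $C\lambda^{9/8}$. $\square$

**PROOF OF LEMMA 3.** The left-hand side of the first inequality is at most $2$. So it suffices to show that $\|\mu^{(n)}-\gamma\|_{(4)}\to0$ implies $\|Q(\mu^{(n)},\mu^{(n)})-\gamma\|\to0$.

Such probability measures $\mu^{(n)}$ converge weakly to $\gamma$. Now $Q(\mu^{(n)},\mu^{(n)})$ is the law of $W_n\cos\theta$, where $W_n$ is independent of $\theta$ and is the length of a vector with law $\mu^{(n)}\otimes\mu^{(n)}$. By Skorokhod's representation, we may assume $W_n\to W>0$ almost surely, where $W\cos\theta$ has law $\gamma$. Since $\cos\theta$ has a density, the law of $r\cos\theta$ is continuous in total variation as a function of $r>0$. Dominated convergence proves the claim.

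Next, $Q(\rho,\gamma)=E[\rho^\theta*\gamma_{|\sin\theta|}]$, where $\rho^\theta$ is the image of $\rho$ under $x\mapsto x\cos\theta$. This gives the last inequality of the lemma with
$$\omega(\eta):=E\|\gamma_{|\sin\theta|}-\gamma_{|\sin\theta|}*\gamma_\eta\|,$$
which tends to zero with $\eta$ by dominated convergence. It also gives $\|Q(\rho,\gamma)\|_{(4)}\le\|\rho\|_{(4)}$. By (15),
$$\|Q(\rho,\gamma)\|\le\omega(\eta)\|\rho\|+C_{4,\eta}\|\rho\|_{(4)}.$$
Choosing $\eta$ small gives the second inequality. $\square$

**PROOF OF LEMMA 4.** We may assume $m_p<+\infty$. Since $k(x)\le|x|^p$, we have $u_0(\xi)\le m_p\xi^p$ for all $\xi>0$. Let $W:=\prod_{w\in\mathcal P_t}w$. By (8), $e^tu_0(\xi W)/u_t(\xi)$ is a probability density with respect to the law of $\mathcal P_t$. Denote the corresponding expectation by $E^*$.

Put $f(w):=\log(q(w)/w^p)$. This function is $\Pi$-integrable, because $w^4\le q(w)\le1$ by (11). The Mecke formula [Last and Penrose (2018), Theorem 4.1] states here that
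$$E\sum_{w\in\mathcal P_t}f(w)u_0(\xi W)=t\int f(w)\,Eu_0(\xi wW)\,\Pi(dw).$$
In other words, $E^*\sum_{w\in\mathcal P_t}f(w)=t\int qf\,d\Pi$. By Jensen's inequality,
$$\begin{aligned}t\int qf\,d\Pi&\le\log E^*\Big[W^{-p}\prod_{w\in\mathcal P_t}q(w)\Big]\le\log\Big\{\frac{e^tm_p\xi^p}{u_t(\xi)}\,E\prod_{w\in\mathcal P_t}q(w)\Big\}\\&=\log\frac{m_p\xi^p}{u_t(\xi)}+t+t\int(q-1)\,d\Pi.\end{aligned}$$
Since $\Pi$ has mass $2$ and $\int w^p\,\Pi(dw)=2\alpha_p$, this can be written as
$$\int\Big\{q(w)\log\frac{q(w)}{w^p}-q(w)+w^p\Big\}\Pi(dw)\le\frac1t\log\frac{m_p\xi^p}{u_t(\xi)}+2\alpha_p-1.$$
Finally, $x\log(x/y)-x+y\ge(\sqrt x-\sqrt y)^2$ for $x,y>0$, because $\log(x/y)\ge2(1-\sqrt{y/x})$. $\square$
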